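\documentclass[twoside,reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{\overline}

\begin{document}

\title[A variational proof for inverse transmission problems]
{A variational proof of uniqueness in inverse transmission problems
for magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krupchyk's theorem that local Cauchy data for a
self-adjoint magnetic transmission problem determine a transparent obstacle,
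its transmission coefficients, and, up to a gauge, the potentials inside it.
The obstacle and all the required boundary values are read off from one
comparison of energies, tested on an explicit harmonic dipole. No Green
functions, Runge approximation or perturbation of the domain are needed. The
argument also removes the $C^{1,1}$ assumption on the boundary of the obstacle.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\ge 3$, be a bounded Lipschitz domain, and let the
obstacle $D\subset\subset\Omega$ be an open set with Lipschitz boundary. For
real potentials $A\in W^{1,\infty}$ and $q\in L^\infty$ we put
$\cL_{A,q}=-(\nabla+iA)^2+q$. We are interested in pairs
$(u^+,u^-)\in H^1(\Omega\setminus\ov D)\times H^1(D)$ which solve
\begin{equation}
\label{eq_tr}
\begin{aligned}
&\cL_{A^+,q^+}u^+=0\quad\text{in}\quad\Omega\setminus\ov D,\qquad
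\cL_{A^-,q^-}u^-=0\quad\text{in}\quad D,\\
&u^+=au^-\quad\text{on}\quad\p D,\\
&(\p_\nu+iA^+\cdot\nu)u^+=b(\p_\nu+iA^-\cdot\nu)u^-+cu^-
\quad\text{on}\quad\p D.
\end{aligned}
\end{equation}
Here $\nu$ is the outer unit normal, $c\in C(\ov D,\R)$, and
$a,b\in C^{1,1}(\ov D,\R)$ are positive with $ab=1$, which makes the problem
self-adjoint. The measurements on a non-empty open set $\gamma\subset\p\Omega$
are the Cauchy data
\begin{align*}
\mathcal C_\gamma(A^+,q^+,A^-,q^-,a,b,c;D)=\{&(u^+|_{\p\Omega},
(\p_\nu+iA^+\cdot\nu)u^+|_\gamma):\\
&(u^+,u^-)\text{ solves \eqref{eq_tr}},\
\supp(u^+|_{\p\Omega})\subset\gamma\}.
\end{align*}
The inverse problem, posed by Isakov \cite{Isakov_2008}, is to recover $D$ and
the remaining coefficients from this set when $A^+$ and $q^+$ are known.

Two changes of the coefficients leave $\mathcal C_\gamma$ unaffected. One may
alter $a,b,c$ away from $\p D$. One may also replace $A^-$ by $A^-+\nabla\psi$,
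where $\psi\in C^{1,1}(\ov D,\R)$ vanishes on $\p D$, as the substitution
$u^-\mapsto e^{-i\psi}u^-$ shows. The following theorem says that there are no
other obstructions to uniqueness.

\begin{thm}
\label{thm_main}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain,
$A^+\in W^{1,\infty}(\Omega,\R^n)$, and $q^+\in L^\infty(\Omega,\R)$. For
$j=1,2$, let $D_j\subset\subset\Omega$ be an open set with Lipschitz boundary
and with $\Omega\setminus\ov{D_j}$ connected, and let
$A_j^-\in W^{1,\infty}(D_j,\R^n)$, $q_j^-\in L^\infty(D_j,\R)$,
$a_j,b_j\in C^{1,1}(\ov{D_j},\R)$, $c_j\in C(\ov{D_j},\R)$, with
\[
a_j,b_j>0,\quad a_jb_j=1\quad\text{on}\quad\ov{D_j},\qquad
a_j\ne1\quad\text{everywhere on}\quad\p D_j.
\]
Suppose that for some non-empty open $\gamma\subset\p\Omega$,
\begin{equation}
\label{eq_hyp}
\mathcal C_\gamma(A^+,q^+,A_1^-,q_1^-,a_1,b_1,c_1;D_1)
=\mathcal C_\gamma(A^+,q^+,A_2^-,q_2^-,a_2,b_2,c_2;D_2).
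\end{equation}
Then $D_1=D_2=:D$, and $a_1=a_2$, $b_1=b_2$, $c_1=c_2$ on $\p D$. Moreover,
\[
A_2^-=A_1^-+\nabla\psi,\quad q_1^-=q_2^-\quad\text{in}\quad D,
\]
for some $\psi\in C^{1,1}(\ov D,\R)$ with $\psi|_{\p D}=0$.
\end{thm}

This is the main result of Krupchyk \cite[Theorem 1.1]{Krupchyk}, with two
hypotheses dropped. In that work $\p\Omega$ is connected, and the last assertion
is obtained for $\p D$ of class $C^{1,1}$. The case without magnetic potentials
is due to Isakov \cite{Isakov_2008}.

The proof in \cite{Krupchyk} uses Isakov's method of singular solutions
\cite{Isakov_1988,Isakov_1990}. It requires a perturbation of the domains to
avoid eigenvalues, Runge approximation, and asymptotics of magnetic fundamental
solutions. It also requires a separate boundary reconstruction of $A^-$, based
on \cite{Brown_Salo} and a Carleman estimate. The method of singular solutions
has been simplified by Kirsch and Kress \cite{Kirsch_Kress} and by Yang, Zhang
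and Zhang \cite{YZZ}; see Wu and Yang \cite{Wu_Yang} for conductive interfaces.
These works rely on layer potentials on interfaces of class at least $C^2$, and
have no magnetic potentials.

We shall not construct singular solutions of \eqref{eq_tr} at all. Let $\Phi_1$
and $\Phi_2$ be the energy forms of the two problems. A Hilbert space argument
shows that $\Phi_1-\Phi_2$ is small on functions which \emph{approximately}
solve the equations in the region not yet reached by unique continuation
(Proposition \ref{prop_energy}). It uses only that Fredholm operators have
closed range, so eigenvalues play no role. A harmonic dipole, cut off and placed
at a distance of order $\delta$ from the interface, is such an approximate
solution. In the difference of its energies, the term of order $\delta^{-1}$
gives $D$, $a$ and $b$. The term of order one gives $c$ and the tangential part
of $A^-$.

Once the interface is known, what is left is the inverse boundary problem for
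Lipschitz magnetic potentials in a ball, with no obstacle. Its solution, Theorem
\ref{thm_ball} below, is taken from the literature, as it is in
\cite[Section 5.5]{Krupchyk}. We quote no other result on inverse problems, and
none of the lemmas of \cite{Krupchyk}.

Several ideas used here are borrowed. The form $\Phi$ of Section
\ref{sec_direct} is that of \cite[Section 3]{Krupchyk}, and the final passage to
a ball also follows that paper. Inequality \eqref{eq_mono} is a version of the
monotonicity relations of Kang, Seo and Sheen \cite{KSS} and Ikehata
\cite{Ikehata}. That such relations survive for indefinite forms, up to finitely
many dimensions, was shown by Harrach, Pohjola and Salo \cite{HPS} for the
Helmholtz equation at non-resonant frequencies. Finding boundary values from the
energy of concentrated functions goes back to Kohn and Vogelius \cite{KV}. See
Brown \cite{Brown} for Lipschitz boundaries, Brown and Salo \cite{Brown_Salo}
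for magnetic potentials, and Alessandrini \cite{Alessandrini} for poles of
higher order.

There is a companion result for scattering at a fixed frequency $k>0$. Let $A^+$
and $q^+$ be compactly supported in $\R^n$. Consider \eqref{eq_tr} with $\R^n$
in place of $\Omega$ and $q^\pm-k^2$ in place of $q^\pm$, and let
$\xi\in\mathbb S^{n-1}$. There is a unique solution for which
$u^+-e^{ikx\cdot\xi}$ satisfies the Sommerfeld radiation condition, see Section
\ref{sec_scat}. The scattering amplitude $u_\infty$ is defined by
\[
u^+(r\theta)=e^{ikr\theta\cdot\xi}+r^{(1-n)/2}e^{ikr}
\big(u_\infty(\theta,\xi)+\mathcal O(r^{-1})\big),\quad r\to\infty.
\]

\begin{thm}
\label{thm_scat}
Let $A^+\in W^{1,\infty}(\R^n,\R^n)$ and $q^+\in L^\infty(\R^n,\R)$ have compact
support, $n\ge3$. For $j=1,2$, let $D_j$ be a bounded open set with Lipschitz
boundary and with $\R^n\setminus\ov{D_j}$ connected, and let
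$A_j^-,q_j^-,a_j,b_j,c_j$ be as in Theorem \ref{thm_main}. If the two scattering
amplitudes agree on $\mathbb S^{n-1}\times\mathbb S^{n-1}$ for one $k>0$, then
all the conclusions of Theorem \ref{thm_main} hold.
\end{thm}

This is \cite[Theorem 1.2]{Krupchyk}, again without the $C^{1,1}$ assumption.

Section \ref{sec_prelim} lists the standard facts that we need, and Section
\ref{sec_direct} puts the transmission problem in variational form. Theorem
\ref{thm_main} is proved in Section \ref{sec_inverse}, and Theorem
\ref{thm_scat} is deduced from it in Section \ref{sec_scat}.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Lipschitz boundaries}
Let $D$ be a bounded open set with Lipschitz boundary. Every point of $\p D$ has
arbitrarily small open neighborhoods $U$, called \emph{coordinate cylinders},
with the following properties. In suitable Euclidean coordinates $x=(x',x_n)$,
\[
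U\cap D=\{x\in U:x_n>\varphi(x')\},\quad
\varphi:\R^{n-1}\to\R\quad\text{Lipschitz},
\]
and both $U\cap D$ and $U\setminus\ov D$ are non-empty and connected. By
Rademacher's theorem, $\varphi$ is differentiable almost everywhere. We call the
corresponding points of $U\cap\p D$ \emph{regular}. Recall also that $D$ is the
interior of $\ov D$, and that functions in $W^{1,\infty}(D)$ extend to compactly
supported Lipschitz functions on $\R^n$.

We shall use the following case of Whitney's extension theorem
\cite[Chapter VI, Theorem 4]{Stein}. If $F\subset\R^n$ is compact and
$A:F\to\R^n$ is Lipschitz, with
\begin{equation}
\label{eq_whitney}
|A(y)\cdot(x-y)|\le C|x-y|^2,\quad x,y\in F,
\end{equation}
then there is $\psi\in C^{1,1}(\R^n,\R)$ such that $\psi=0$ and $\nabla\psi=A$
on $F$.

\subsection{Magnetic Schr\"odinger operators}
For a bounded open set $V$ with Lipschitz boundary and $u,v\in H^1(V)$, set
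\[
E^V_{A,q}(u,v)=\int_V\big((\nabla+iA)u\cdot\ov{(\nabla+iA)v}+qu\ov v\big)\,dx.
\]
If $\cL_{A,q}u\in L^2(V)$, we have Green's formula \cite[Lemma 4.3]{McLean},
\begin{equation}
\label{eq_green}
E^V_{A,q}(u,v)=\int_V(\cL_{A,q}u)\ov v\,dx
+\langle(\p_\nu+iA\cdot\nu)u,v\rangle_{\p V},
\end{equation}
where the bracket is the sesquilinear duality of $H^{-1/2}$ and $H^{1/2}$. The
unique continuation principle \cite[Section 17.2]{Hormander} states that an
$H^1_{\mathrm{loc}}$ solution of $\cL_{A,q}u=0$ in a connected open set is zero
if it vanishes in a non-empty open subset.

\begin{thm}
\label{thm_ball}
Let $B\subset\R^n$, $n\ge3$, be a ball, $A_j\in W^{1,\infty}(B,\R^n)$, and
$q_j\in L^\infty(B,\R)$. If the set
\[
\{(u|_{\p B},(\p_\nu+iA_j\cdot\nu)u|_{\p B}):u\in H^1(B),\
\cL_{A_j,q_j}u=0\text{ in }B\}
\]
is the same for $j=1,2$, then $dA_1=dA_2$ and $q_1=q_2$ in $B$.
\end{thm}

This result comes from the work of Sun \cite{Sun}, Nakamura, Sun and Uhlmann
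\cite{NSU}, and Salo \cite{Salo}. As stated, in terms of Cauchy data, it is a
special case of \cite[Theorem 1.1]{KU}.

\section{Direct transmission problem}
\label{sec_direct}

Since $ab=1$, the pairs $(u^+,u^-)$ with $u^+=au^-$ on $\p D$ correspond
bijectively to the functions $w\in H^1(\Omega)$, through
$u^+=w|_{\Omega\setminus\ov D}$ and $u^-=bw|_D$. We identify the two. On
$H^1(\Omega)$, define the bounded Hermitian form
\[
\Phi(w,v)=E^{\Omega\setminus\ov D}_{A^+,q^+}(w,v)+E^D_{A^-,q^-}(bw,bv)
+\int_{\p D}bc\,w\ov v\,dS.
\]

\begin{lem}
\label{lem_var}
A function $w\in H^1(\Omega)$ solves \eqref{eq_tr} if and only if $\Phi(w,v)=0$
for all $v\in H^1_0(\Omega)$. In that case
\[
\Phi(w,v)=\langle(\p_\nu+iA^+\cdot\nu)w,v\rangle_{\p\Omega},
\quad v\in H^1(\Omega).
\]
\end{lem}

\begin{proof}
Test functions supported away from $\p D$ give the two differential equations.
When these hold, \eqref{eq_green} shows that $\Phi(w,v)$ is the sum of the stated
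term on $\p\Omega$ and
\[
\langle b(\p_\nu+iA^-\cdot\nu)u^-+cu^--(\p_\nu+iA^+\cdot\nu)u^+,
v\rangle_{\p D}.
\]
This vanishes for all $v$ exactly when the last condition in \eqref{eq_tr}
holds.
\end{proof}

Let $\sigma=b^2$ in $D$ and $\sigma=1$ elsewhere. The maps
$H^1(\Omega)\to L^2(\Omega)$ and $H^1(\Omega)\to L^2(\p D)$ are compact.
Therefore
\begin{equation}
\label{eq_principal}
\Phi(w,v)=\int_\Omega(\sigma\nabla w\cdot\nabla\ov v+w\ov v)\,dx+K(w,v),
\end{equation}
where the form $K$ is represented by a compact operator.

Let $\cH$ be a closed subspace of $H^1(\Omega)$, with the inherited inner
product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The bounded self-adjoint operator
$T$ on $\cH$ given by $(Tw,v)=\Phi(w,v)$ is a compact perturbation of a positive
invertible operator. It therefore has the following two standard properties.

\begin{itemize}
\item[(F1)] For every closed subspace $Y\subset\cH$, the space $TY$ is closed.
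By the open mapping theorem, each $r\in TY$ can then be written as $r=Tv$ with
$v\in Y$ and $\|v\|\le C\|r\|$.
\item[(F2)] The negative spectrum of $T$ consists of finitely many eigenvalues
of finite multiplicity.
\end{itemize}

\section{The inverse problem on a bounded domain. Proof of Theorem
\ref{thm_main}}
\label{sec_inverse}

\subsection{Comparison of the energies}
\label{sec_energy}
Fix a coordinate cylinder $U_0$ for $\Omega$ around a point of $\gamma$, so
small that $\ov{U_0}\cap\p\Omega\subset\gamma$ and $\ov{U_0}$ does not meet
$\ov{D_1}\cup\ov{D_2}$. Let $G$ be the connected component of
$\Omega\setminus(\ov{D_1}\cup\ov{D_2})$ which contains $U_0\cap\Omega$. We work
with the closed spaces
\begin{align*}
\cH&=\{w\in H^1(\Omega):w=0\text{ a.e. on }\p\Omega\setminus U_0\},\\
X&=\{w\in H^1_0(\Omega):w=0\text{ a.e. in }G\}\subset\cH.
\end{align*}
No regularity of $\p G$ will be needed. Let $\Phi_j$, $\sigma_j$, $T_j$ be the
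objects of Section \ref{sec_direct} for the $j$th problem, and put $S=T_1-T_2$.

\begin{lem}
\label{lem_uc}
If $y_1,y_2\in\cH$ satisfy $y_1-y_2\in H^1_0(\Omega)$ and $T_1y_1=T_2y_2$, then
$y_1-y_2\in X$.
\end{lem}

\begin{proof}
Extend $z=y_1-y_2$ by zero, and extend $A^+$, $q^+$ to $\R^n$ with the same
regularity. If $v\in C_0^\infty(G\cup U_0)$, then $v|_\Omega\in\cH$ and $v$
vanishes near both obstacles, so that
\[
E^\Omega_{A^+,q^+}(z,v)=\Phi_1(y_1,v)-\Phi_2(y_2,v)=0.
\]
Thus $\cL_{A^+,q^+}z=0$ in the connected open set $G\cup U_0$. Since $z=0$ in
$U_0\setminus\ov\Omega$, unique continuation gives $z=0$ in $G$.
\end{proof}

The next result carries the equality of the Cauchy data from $\gamma$ across
$G$. It takes the place of Runge approximation.

\begin{prop}
\label{prop_transfer}
Let $w\in\cH$ satisfy $\Phi_1(w,v)=0$ for all $v\in X$, that is, $w\perp T_1X$.
Then there is $z\in X$ such that $T_1w=T_2(w+z)$.
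\end{prop}

\begin{proof}
Let $y_2\in\cH$ be orthogonal to $T_2H^1_0(\Omega)$. By Lemma \ref{lem_var},
$y_2$ solves the second transmission problem, and its trace is supported in
$\gamma$. By \eqref{eq_hyp}, the first problem has a solution $y_1$ with the
same Cauchy data. Then $y_2-y_1\in H^1_0(\Omega)$, and $T_1y_1=T_2y_2$ by Lemma
\ref{lem_var}. Lemma \ref{lem_uc} gives $y_2-y_1\in X$, and therefore
\[
(Sw,y_2)=(w,T_1y_2-T_2y_2)=(w,T_1(y_2-y_1))=0.
\]
As $T_2H^1_0(\Omega)$ is closed by (F1), it follows that $Sw=T_2z$ for some
$z\in H^1_0(\Omega)$. This means that $T_1w=T_2(w+z)$, and $z\in X$ by Lemma
\ref{lem_uc}.
\end{proof}

For $w\in\cH$, we measure the failure of the equations by
\[
\varepsilon_j(w)=\sup\{|\Phi_j(w,v)|:v\in X,\ \|v\|\le1\},\quad j=1,2.
\]

\begin{prop}
\label{prop_energy}
Let $w_m\in\cH$ be a sequence, not necessarily bounded, such that
$\varepsilon_1(w_m)\to0$, $\varepsilon_2(w_m)\to0$, and $Sw_m\to0$ weakly in
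$\cH$. Then $(Sw_m,w_m)\to0$.
\end{prop}

\begin{proof}
By (F2), the negative spectral subspace of $T_2$ has a finite orthonormal basis
$f_1,\dots,f_N$, with $T_2f_l=-\mu_lf_l$ and $\mu_l>0$. Let $w\perp T_1X$, and
take $z\in X$ from Proposition \ref{prop_transfer}. We have $Sw=T_2z$,
$T_2w=T_1w-T_2z$, and $(z,T_1w)=0$. Hence
\[
(Sw,w)=(z,T_2w)=-(z,T_2z)\le\sum_{l=1}^N\mu_l|(z,f_l)|^2.
\]
Since $\mu_l(z,f_l)=-(T_2z,f_l)=-(Sw,f_l)$, we obtain
\begin{equation}
\label{eq_mono}
(Sw,w)\le\sum_{l=1}^N\mu_l^{-1}|(Sw,f_l)|^2,\quad w\perp T_1X.
\end{equation}

Now decompose $w_m=w_m'+r_m$, with $w_m'\perp T_1X$ and $r_m\in T_1X$. By (F1),
$r_m=T_1v_m$ with $v_m\in X$ and $\|v_m\|\le C\|r_m\|$. Then
\[
\|r_m\|^2=(w_m,r_m)=\Phi_1(w_m,v_m)\le C\varepsilon_1(w_m)\|r_m\|,
\]
so that $\|r_m\|\to0$. Consequently both $Sw_m$ and $Sw_m'$ tend weakly to zero,
and in particular they are bounded. Applying \eqref{eq_mono} to $w_m'$ in
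\[
(Sw_m,w_m)=(Sw_m',w_m')+(Sw_m',r_m)+(r_m,Sw_m),
\]
we get $\limsup(Sw_m,w_m)\le0$. Exchanging the two problems changes the sign of
$S$ and gives $\liminf(Sw_m,w_m)\ge0$.
\end{proof}

\subsection{The test functions}
\label{sec_test}
Let $U\subset\subset\Omega$ be a coordinate cylinder for $D_1$ such that
\begin{equation}
\label{eq_U}
U\setminus\ov{D_1}\subset G,\quad\text{and either}\quad
U\cap\ov{D_2}=\emptyset\quad\text{or}\quad D_2=D_1.
\end{equation}
Put $V=U\cap D_1$, and move the origin to a regular point of $U\cap\p D_1$. Let
$\nu_0$ be the outer normal there, so that $\nu_0\cdot e_n<0$. As $\delta\to0$,
the characteristic function of $\delta^{-1}V$ tends almost everywhere to that of
the half-space $\Pi=\{x:\nu_0\cdot x<0\}$. By dominated convergence,
\begin{equation}
\label{eq_blowup}
\delta^{-n}\int_Vf(x)g(x/\delta)\,dx\to f(0)\int_\Pi g\,dx,
\quad f\in C(\ov V),\quad g\in L^1(\R^n).
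\end{equation}

Let $M$ be the Lipschitz constant of $\varphi$. Both $V$ and $\Pi$ lie in the
closed cone $\Gamma=\{x_n\ge-M|x'|\}$, and $-e_n\notin\Gamma$. Let $\tau\in\R^n$
be orthogonal to $\nu_0$; we allow $\tau=0$. Multiplying by a real cutoff
function which vanishes near $-e_n$, we obtain $h\in C^\infty(\R^n)$ such that
\[
h(x)=\frac{(\nu_0+i\tau)\cdot(x+e_n)}{|x+e_n|^n}
\]
outside a small ball around $-e_n$ whose closure misses $\Gamma$. This function
is harmonic near $\Gamma$, and it is real if $\tau=0$. It satisfies
\begin{equation}
\label{eq_decay}
|h(x)|\le C(1+|x|)^{1-n},\quad|\nabla h(x)|\le C(1+|x|)^{-n}.
\end{equation}
In particular $h\in H^1(\R^n)$, because $n\ge3$. Fix a real
$\chi\in C_0^\infty(U)$ with $\chi(0)=1$, and for $\delta=1/m$, $m=1,2,\dots$,
set
\[
h_\delta(x)=\delta^{(1-n)/2}h(x/\delta),\quad w_\delta=\chi h_\delta\in\cH.
\]
By scaling,
\begin{equation}
\label{eq_norms}
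\|h_\delta\|_{L^2(\R^n)}=\mathcal O(\delta^{1/2}),\quad
\|\nabla h_\delta\|_{L^2(\R^n)}=\mathcal O(\delta^{-1/2}).
\end{equation}

\begin{lem}
\label{lem_approx}
We have $\varepsilon_j(w_\delta)=\mathcal O(\delta^{1/2})$ for $j=1,2$.
\end{lem}

\begin{proof}
Let $(A,q,\beta)=(A_j^-,q_j^-,b_j)$ if $V\subset D_j$, and
$(A,q,\beta)=(A^+,q^+,1)$ otherwise. By \eqref{eq_U}, any $v\in X$ vanishes in
$U\setminus\ov{D_1}$, and so has zero trace on $U\cap\p D_1$. Since $\chi$
vanishes near $\p U$, no surface terms occur in the following computation:
\begin{align*}
\Phi_j(w_\delta,v)&=E^V_{A,q}(\beta\chi h_\delta,\beta v)
=\int_V\beta\,\cL_{A,q}(\beta\chi h_\delta)\,\ov v\,dx\\
&=\int_V(F\cdot\nabla h_\delta+fh_\delta)\ov v\,dx
=\int_Vh_\delta\big(f\ov v-\div(F\ov v)\big)\,dx.
\end{align*}
Here we used that $\Delta h_\delta=0$ in $V$. The vector field
$F=-2\beta(\nabla+iA)(\beta\chi)$ is Lipschitz, the function
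$f=\beta\cL_{A,q}(\beta\chi)$ is bounded, and neither depends on $\delta$. Hence
$|\Phi_j(w_\delta,v)|\le C\|h_\delta\|_{L^2}\|v\|$, and \eqref{eq_norms} applies.
\end{proof}

\subsection{Determination of the obstacle}

\begin{lem}
\label{lem_sigma}
If \eqref{eq_U} holds, then $\sigma_1|_V$ and $\sigma_2|_V$ have the same
boundary values on $U\cap\p D_1$.
\end{lem}

\begin{proof}
Both functions extend continuously to $\ov V$, so it suffices to consider a
regular point, which we take as the origin. By \eqref{eq_norms},
$\delta^{1/2}w_\delta$ is bounded in $\cH$ and tends to zero in $L^2$. It
therefore tends weakly to zero in $\cH$, and so does its image under $S$. By
Lemma \ref{lem_approx} and Proposition \ref{prop_energy},
$\delta(Sw_\delta,w_\delta)\to0$.

The compact terms in \eqref{eq_principal} do not contribute to this limit, and
$\sigma_1=\sigma_2$ in $U\setminus\ov{D_1}$. Using \eqref{eq_norms} and
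\eqref{eq_blowup}, we find that
\begin{align*}
\delta(Sw_\delta,w_\delta)
&=\delta^{-n}\int_V(\sigma_1-\sigma_2)\chi^2|(\nabla h)(x/\delta)|^2\,dx+o(1)\\
&\to(\sigma_1|_V-\sigma_2|_V)(0)\int_\Pi|\nabla h|^2\,dx.
\end{align*}
The last integral is positive, and the claim follows.
\end{proof}

Suppose that some $x_0\in\Omega\cap\p G$ lies outside $\ov{D_2}$. Then
$x_0\in\p D_1$. Take a coordinate cylinder
$U\subset\subset\Omega\setminus\ov{D_2}$ for $D_1$ around $x_0$. The connected
set $U\setminus\ov{D_1}$ avoids $\ov{D_1}\cup\ov{D_2}$ and meets $G$, so it is
contained in $G$. Thus \eqref{eq_U} holds, and Lemma \ref{lem_sigma} gives
$b_1(x_0)^2=1$. This contradicts $a_1(x_0)\ne1$.

Hence $\Omega\cap\p G\subset\ov{D_2}$. The set $G$ is then open and closed in
the connected set $\Omega\setminus\ov{D_2}$, and so equals it. By symmetry
$G=\Omega\setminus\ov{D_1}$ as well. It follows that $\ov{D_1}=\ov{D_2}$, and
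taking interiors, that $D_1=D_2=:D$.

\subsection{Recovery of the transmission coefficients}
\label{sec_coef}
Every small coordinate cylinder for $D$ now satisfies \eqref{eq_U}, so Lemma
\ref{lem_sigma} gives
\[
b_1=b_2,\quad a_1=a_2\quad\text{on}\quad\p D.
\]
Replacing $(a_2,b_2)$ by $(a_1,b_1)$ in all of $\ov D$ preserves \eqref{eq_hyp}.
We make this replacement and write $b=b_1=b_2$. Setting
\[
\tilde A=A_1^--A_2^-,\quad\tilde q=|A_1^-|^2-|A_2^-|^2+q_1^--q_2^-,
\quad\tilde c=c_1-c_2,
\]
we have
\begin{equation}
\label{eq_S}
(Sw,v)=\int_Db^2\big(i\tilde A\cdot(w\nabla\ov v-\ov v\nabla w)
+\tilde qw\ov v\big)\,dx+\int_{\p D}b\tilde c\,w\ov v\,dS.
\end{equation}

We use the functions $w_\delta$ at a regular point $0\in\p D$ again, this time
without the factor $\delta^{1/2}$. Write the surface integral in the variable
$x'/\delta$. The bound \eqref{eq_decay} shows that $w_\delta$ is bounded in
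$L^2(\p D)$. Since $dS\ge dx'$, Fatou's lemma shows that
\begin{equation}
\label{eq_mass}
\liminf_{\delta\to0}\int_{\p D}|w_\delta|^2\,dS
\ge\int_{\R^{n-1}}|h(x',\nabla\varphi(0)\cdot x')|^2\,dx'>0.
\end{equation}
Also by \eqref{eq_decay}, $w_\delta\to0$ uniformly outside every neighborhood of
the origin. In particular, $|w_\delta|\to0$ weakly in $L^2(\p D)$.

Integrating by parts the term of \eqref{eq_S} which contains $\nabla w$, we get,
for each $v\in\cH$,
\[
|(Sw_\delta,v)|\le C\|w_\delta\|_{L^2(D)}\|v\|
+C\int_{\p D}|w_\delta||v|\,dS\to0.
\]
Lemma \ref{lem_approx} and Proposition \ref{prop_energy} now give
$(Sw_\delta,w_\delta)\to0$. The term with $\tilde q$ is $\mathcal O(\delta)$ by
\eqref{eq_norms}, and so
\begin{equation}
\label{eq_second}
2\int_Db^2\tilde A\cdot\Im(\ov{w_\delta}\nabla w_\delta)\,dx
+\int_{\p D}b\tilde c\,|w_\delta|^2\,dS\to0.
\end{equation}

Take $\tau=0$. Then $w_\delta$ is real and the first integral vanishes. By
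continuity of $b\tilde c$, the second one equals
$b(0)\tilde c(0)\int_{\p D}|w_\delta|^2\,dS+o(1)$. In view of \eqref{eq_mass},
$\tilde c(0)=0$. Regular points are dense, and hence $c_1=c_2$ on $\p D$.

\subsection{Recovery of the magnetic and electric potentials}
The surface integral in \eqref{eq_second} is now absent. We have
$\Im(\ov{w_\delta}\nabla w_\delta)=\chi^2\delta^{-n}\Im(\ov h\nabla h)(x/\delta)$,
and $\ov h\nabla h\in L^1(\R^n)$. Thus \eqref{eq_blowup} yields, for every
$\tau\perp\nu_0$,
\[
\tilde A(0)\cdot\int_\Pi\Im(\ov h\nabla h)\,dx=0.
\]
In the variable $p=x+e_n$, the half-space $\Pi$ becomes
$\{\nu_0\cdot p<\nu_0\cdot e_n\}$, and there
\[
\Im(\ov h\nabla h)=|p|^{-2n}\big((\nu_0\cdot p)\tau-(\tau\cdot p)\nu_0\big).
\]
The second term is odd in the tangential part of $p$ and integrates to zero. The
first term integrates to a negative multiple of $\tau$, since $\nu_0\cdot p<0$.
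We conclude that $\tilde A$ is normal to $\p D$ at every regular point.

This implies \eqref{eq_whitney} for $\tilde A$ on $\p D$. Indeed, it is enough
to consider $\rho=|x-y|$ small, so that $x$ and $y$ lie well inside one graph
$\kappa(t)=(t,\varphi(t))$ from a fixed finite cover. For almost every $t$ with
$|t-y'|\le\rho$, the vector $\p_l\kappa(t)$ is orthogonal to
$\tilde A(\kappa(t))$, and so
\[
\p_l\big(\tilde A(y)\cdot\kappa(t)\big)
=\big(\tilde A(y)-\tilde A(\kappa(t))\big)\cdot\p_l\kappa(t)=\mathcal O(\rho),
\quad l=1,\dots,n-1.
\]
Thus $\tilde A(y)\cdot\kappa$ has Lipschitz constant $\mathcal O(\rho)$ on this
ball, which gives $\tilde A(y)\cdot(x-y)=\mathcal O(\rho^2)$. By Whitney's
theorem there is a real $\psi_0\in C^{1,1}(\R^n)$ with $\psi_0=0$ and
$\nabla\psi_0=\tilde A$ on $\p D$. Replacing $A_2^-$ by $A_2^-+\nabla\psi_0$
affects neither \eqref{eq_hyp} nor the assertion to be proved. We may therefore
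assume that $A_1^-=A_2^-$ on $\p D$.

Extend $A_1^-$ and $A_2^-$ to Lipschitz vector fields on $\R^n$ which agree
outside $D$, and extend $q_1^-$ and $q_2^-$ by zero. Let
$B\supset\supset\Omega$ be a ball, and let $u_1\in H^1(B)$ solve
$\cL_{A_1^-,q_1^-}u_1=0$. Choose $w\in H^1_0(\Omega)$ with $bw=u_1$ in $D$. As
$G=\Omega\setminus\ov D$, the space $X$ is $H^1_0(D)$, extended by zero. Hence
$\Phi_1(w,v)=0$ for $v\in X$, and Proposition \ref{prop_transfer} provides
$z\in H^1_0(D)$ with
\[
\Phi_1(w,v)=\Phi_2(w+z,v),\quad v\in\cH.
\]
The integrals over $\Omega\setminus\ov D$ and $\p D$ are the same on both sides,
and $bv|_D$ is an arbitrary element of $H^1(D)$. Put $u_2=u_1+bz$, which equals
$u_1$ outside $D$. Cancelling those integrals and adding the common integral
over $B\setminus\ov D$, we obtain
\[
E^B_{A_1^-,q_1^-}(u_1,g)=E^B_{A_2^-,q_2^-}(u_2,g),\quad g\in H^1(B).
\]
So $\cL_{A_2^-,q_2^-}u_2=0$ in $B$, and $u_2$ has the same Cauchy data on $\p B$
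as $u_1$. The same argument applies with the indices exchanged. Theorem
\ref{thm_ball} gives $q_1^-=q_2^-$ and $d(A_2^--A_1^-)=0$.

By the Poincar\'e lemma, $A_2^--A_1^-=\nabla\psi$ with
$\psi\in C^{1,1}(\R^n,\R)$, and $\nabla\psi=0$ outside $D$. The set
$\R^n\setminus\ov D$ is connected, because $\ov\Omega\setminus\ov D$ is
connected and any point outside $\ov\Omega$ is joined to $\p\Omega$ by a segment
which avoids $\Omega$. After subtracting a constant, $\psi$ vanishes on this
set, and hence on $\p D$. This proves Theorem \ref{thm_main}. \qed

\begin{rem}
Krupchyk and Uhlmann \cite{KU} prove Theorem \ref{thm_ball} for magnetic
potentials which are merely bounded. With that stronger result one could extend
$A_j^-$ by zero and skip the first two paragraphs of this subsection. We have
kept them so that the proof needs only the Lipschitz case, which is the one used
in \cite{Krupchyk}.
\end{rem}

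\section{Transmission scattering problem. Proof of Theorem \ref{thm_scat}}
\label{sec_scat}

As in \cite{Isakov_2008,Krupchyk}, we reduce to a large ball. Let
$B=\{|x|<R\}$ contain $\ov{D_1}$, $\ov{D_2}$ and the supports of $A^+$ and
$q^+$. Let $\Phi_j$ be the forms of Section \ref{sec_direct} for $\Omega=B$ and
the potentials $q^+-k^2$, $q_j^--k^2$. Let $\Lambda$ be the
Dirichlet--to--Neumann map on $\p B$ for outgoing solutions of $(\Delta+k^2)u=0$
in $|x|>R$. On spherical harmonics of degree $l$, it is multiplication by the
logarithmic derivative $\lambda_l$ of $r^{1-n/2}H^{(1)}_{l+n/2-1}(kr)$ at $r=R$.
The Wronskian identity and the large order asymptotics of Hankel functions give
$\Im\lambda_l>0$ and $\lambda_l=-l/R+\mathcal O(1)$.

By \eqref{eq_principal}, the form $\Phi_j(w,v)-\langle\Lambda w,v\rangle_{\p B}$
on $H^1(B)$ is therefore coercive up to a compact term. Suppose that it vanishes
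for some $w$ and all $v$. Taking $v=w$ and the imaginary part, we get
$w|_{\p B}=0$, and so $\Phi_j(w,\cdot)=0$ on $H^1(B)$. The zero extension of $w$
then solves the exterior equation in $\R^n\setminus\ov{D_j}$, and vanishes there
by unique continuation. Next, the zero extension of $b_jw|_{D_j}$ solves the
interior equation in $\R^n$, with any extension of its coefficients, and
vanishes for the same reason. Thus $w=0$.

By the Fredholm alternative, for each $g\in H^{-1/2}(\p B)$ the $j$th
transmission problem in $B$ has a unique solution $P_jg$ with
$(\p_\nu-\Lambda)P_jg=g$, and $P_j$ is bounded. Every solution in $B$ is of this
form. For $g_\xi=(\p_\nu-\Lambda)e^{ikx\cdot\xi}$, the function $P_jg_\xi$ is
the restriction to $B$ of the scattering solution, which therefore exists and is
unique. By Rellich's lemma \cite[Chapter 9]{McLean}, an outgoing solution in
$|x|>R$ with zero amplitude vanishes. Hence $P_1g_\xi=P_2g_\xi$ on $\p B$ for
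all $\xi$.

The $g_\xi$ span a dense subspace of $H^{-1/2}(\p B)$. To see this, let $Y\ne0$
be a spherical harmonic. By the Funk--Hecke formula,
$u=\int_{\mathbb S^{n-1}}e^{ikx\cdot\xi}Y(\xi)\,d\xi$ is a non-zero radial
function times $Y$. So $(\p_\nu-\Lambda)u$ is a multiple of $Y$ lying in the
closed span of the $g_\xi$. It is non-zero by the uniqueness just proved,
applied with no obstacle and no potentials.

It follows that $P_1g=P_2g$ on $\p B$ for all $g$. The normal derivatives
$g+\Lambda P_jg$ then agree too, so the two problems have the same Cauchy data
on $\p B$. The sets $B\setminus\ov{D_j}$ are connected, and Theorem
\ref{thm_main} with $\gamma=\p B$ completes the proof. \qed

\end{document}
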